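\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb S_1}
\newcommand{\U}{\mathrm U}
\newcommand{\tr}{\mathrm{Tr}\,}
\newcommand{\wt}{\widetilde}
\numberwithin{equation}{section}

\begin{document}

\title{Uniqueness of Cyclic P\'olya Ensembles from their One- and Two-Point Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The weight of a cyclic P\'olya ensemble on $\U(N)$, other than the Haar measure, is known to be fixed up to a constant by the joint density of all $N$ eigenvalues. We show that the two-point correlation function already fixes it. More generally, every polynomial ensemble with respect to a measure without atoms is determined, among such ensembles, by its two-point function. For cyclic P\'olya ensembles the level density and $\lfloor N/2\rfloor$ covariances of traces suffice. The level density alone suffices for weights that come from cyclic P\'olya frequency functions of order $N+2$, and for every $N\geq2$ it does not suffice at order $N$.
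\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Polynomial ensembles~\cite{KS} are the biorthogonal ensembles~\cite{Borodin} in which one of the two determinants is a Vandermonde determinant. Among them, the P\'olya ensembles are generated by a single weight and are closed under sums or products of random matrices~\cite{KK,KR,FKK}; see~\cite{Wolfs,CZ} for recent developments. Kieburg, Li, Zhang and Forrester~\cite{KLZF} constructed the corresponding class on the unitary group. They proved that, apart from the Haar measure, the joint eigenvalue density determines the weight up to a constant~\cite[Theorem~1]{KLZF}. That density is a function of $N$ variables, whereas the weight is a function of one. In this paper we find how much of the spectral statistics is really needed.

Throughout, $N\geq2$. Let $\sigma$ be the normalised Haar measure on the unit circle $\T$, let $D=-z\partial_z$ and $\Delta_N(z)=\prod_{a<b}(z_b-z_a)$, and let $^*$ denote complex conjugation. A \emph{cyclic P\'olya ensemble} is a unitarily invariant random matrix $U\in\U(N)$ whose eigenvalues have, with respect to $\sigma^{\otimes N}$, the density
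\begin{equation}\label{jpdf}
p_N(z)=\frac{\Delta_N(z)\det[D^{b-1}\omega(z_a)]_{a,b=1,\ldots,N}}{N!\prod_{j=0}^{N-1}j!\,u_j}\geq0,\qquad u_s=\int z^s\omega(z)\,d\sigma(z).
\end{equation}
Here the \emph{weight} $\omega$ has an absolutely continuous derivative of order $N-2$, and
\begin{equation}\label{sym}
u_s^*=u_{N-1-s}\quad(s\in\Z),\qquad u_0u_1\cdots u_{N-1}\neq0.
\end{equation}

More generally, let $\mu$ be a $\sigma$-finite Borel measure on $\C$. A \emph{polynomial ensemble} with respect to $\mu$ is a probability density $\Delta_N(z)\det[w_b(z_a)]$ with respect to $\mu^{\otimes N}$, where $(1+|z|)^{N-1}w_b\in L^1(\mu)$. We write $R_k$ for its $k$-point correlation function, so that $R_1$ is the level density, and
\[
T(x,y)=R_1(x)R_1(y)-R_2(x,y)
\]
for its cluster function. Quantities belonging to a second ensemble carry a tilde. Our first result needs no P\'olya structure.

\begin{theorem}[Uniqueness from the Two-Point Function]\label{thm:two}\

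Consider two polynomial ensembles of $N$ points with respect to a measure $\mu$ without atoms. If $R_2=\wt R_2$ almost everywhere, then their joint densities agree almost everywhere. The same conclusion holds if $T=\wt T$ almost everywhere on $I\times\C$, for some measurable set $I$ with $\int_IR_1\,d\mu>0$.
\end{theorem}

The proof is given in subsection~\ref{sec:recover}. The theorem covers all cyclic polynomial ensembles, and hence the products of a cyclic P\'olya matrix with a fixed matrix or with a cyclic polynomial ensemble~\cite[\S2.3]{KLZF}. It also covers polynomial ensembles on the real line. It is essential that both ensembles are polynomial: by Example~\ref{ex:bi}, a polynomial ensemble can share its two-point function with a different biorthogonal ensemble. The closest results we know for general determinantal processes are those of Loewy~\cite{Loewy}, Stevens~\cite{Stevens} and Mantelos~\cite{Mantelos}. They identify a kernel, up to conjugation and transposition, from its principal minors of \emph{all} sizes. Here only sizes one and two are given.

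For cyclic P\'olya ensembles, a finite part of the two-point function is enough once the level density is known. Put
\[
\tau_m=\E\,\tr U^m=\int z^mR_1\,d\sigma,\qquad c_m=\E[\tr U^m\,\tr U]-\tau_m\tau_1 .
\]

\begin{theorem}[Uniqueness of the Weight]\label{thm:weight}\

Let $U$ be a cyclic P\'olya ensemble on $\U(N)$ with weight $\omega$.
\begin{enumerate}
\item $U$ is Haar distributed if and only if its level density is constant.
\item Suppose that $U$ is not Haar distributed, and let $m_0$ be the least positive integer with $\tau_{m_0}\neq0$. If a cyclic P\'olya ensemble with weight $\wt\omega$ satisfies
\[
\wt R_1=R_1\qquad\text{and}\qquad \wt c_m=c_m\quad\text{for } m_0\leq m<m_0+\lfloor N/2\rfloor,
\]
then $\wt\omega=C\omega$ for a real constant $C\neq0$. In particular this holds if $\wt R_2=R_2$.
\end{enumerate}
\end{theorem}

For odd $N$ the sign convention $u_{(N-1)/2}>0$ of~\cite{KLZF} gives $C>0$. Thus Theorem~\ref{thm:weight} contains~\cite[Theorem~1]{KLZF}.

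It remains to ask whether the covariances can be dispensed with. The answer depends on the degree of positivity of the weight. For $n\equiv N$ modulo $2$ put $\omega_n(z)=z^{(N-n)/2}\omega(z)$ and consider the inequality
\begin{equation}\label{PF}
\Delta_n(x)\Delta_n(y^{-1})\det[\omega_n(x_a/y_b)]_{a,b=1,\ldots,n}\geq0\qquad(x,y\in\T^n).
\end{equation}
We say that $\omega$ is \emph{of order $n$} if~\eqref{PF} holds for the sizes $n,n-2,n-4,\ldots$. This says that $z^{\lfloor(N-1)/2\rfloor}\omega$ is a cyclic P\'olya frequency function of order $n$ in the sense of~\cite[\S2.5]{KLZF}.

\begin{theorem}[Uniqueness from the Level Density]\label{thm:one}\

\begin{enumerate}
\item Let two cyclic P\'olya ensembles on $\U(N)$ have the same non-constant level density, and let $\omega$ be of order $N+2$. If $\wt\omega$ is also of order $N+2$, or if $\wt\omega\in C^{N-1}(\T)$, then $\wt\omega=C\omega$ for a real constant $C\neq0$.
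\item For every $N\geq2$ there are two cyclic P\'olya ensembles with the same non-constant level density whose weights are non-proportional Laurent polynomials of order $N$. They can be chosen with $m_0=1$ and $\wt c_m=c_m$ for $1\leq m<\lfloor N/2\rfloor$.
\end{enumerate}
\end{theorem}

The two parts are proved in subsections~\ref{sec:positivity} and~\ref{sec:examples}. By~\cite[\S2.5]{KLZF}, the weights of order $N+2$ include the heat kernel at every positive time, the circular Jacobi weights with $\alpha>1$, and convolutions of these. Part (2) shows three things: the two-point function in Theorem~\ref{thm:two} cannot be replaced by the one-point function, the range of $m$ in Theorem~\ref{thm:weight} cannot be shortened, and the order $N+2$ cannot be lowered. Example~\ref{ex:kink} shows, for $N=2$, that some hypothesis on $\wt\omega$ is needed in part (1). We do not decide this last point for $N\geq3$.

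\section{Polynomial Ensembles and their Two-Point Function}\label{sec:poly}

We recall the correlation kernel in subsection~\ref{sec:kernel} and recover it from the cluster function in subsection~\ref{sec:recover}. The limits of this recovery are illustrated in subsection~\ref{sec:bi}.

\subsection{The Correlation Kernel}\label{sec:kernel}

By Andr\'eief's identity the matrix $[\int y^jw_b\,d\mu]$, with $0\leq j\leq N-1$, is invertible. Hence the span of the $w_b$ has a unique basis $q_0,\ldots,q_{N-1}$ with $\int y^jq_k\,d\mu=\delta_{jk}$. We fix finite representatives of these functions and put
\[
K(x,y)=\sum_{k=0}^{N-1}x^kq_k(y)\qquad(x,y\in\C).
\]
Then $R_k=\det[K(z_a,z_b)]_{a,b=1,\ldots,k}$, see~\cite{Borodin}. In particular $T(x,y)=K(x,y)K(y,x)$. Moreover
\begin{equation}\label{repr}
\int K(x,y)f(y)\,d\mu(y)=f(x)\qquad\text{for all polynomials $f$ with }\deg f\leq N-1 .
\end{equation}

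\subsection{Recovering the Kernel}\label{sec:recover}

Recovering $K$ from $K(x,y)K(y,x)$ is a kind of phase retrieval. As in the theory of homometric sets~\cite{RS}, the danger is that only one factor of $K$ is transposed. We show that such a factor must be a polynomial in both variables, and then rule it out by means of~\eqref{repr}.

\medskip
{\bf Proof of Theorem~\ref{thm:two}:}

Since $(N-1)R_1(x)=\int R_2(x,y)\,d\mu(y)$, it suffices to prove the second statement. Call $x$ \emph{good} if $K(x,x)\neq0$ and
\begin{equation}\label{cluster}
K(x,y)K(y,x)=\wt K(x,y)\wt K(y,x)\qquad\text{for almost all }y .
\end{equation}
By Fubini's theorem the good points form a set of positive measure. As $\mu$ has no atoms, there are infinitely many of them. Integrating~\eqref{cluster} with the help of~\eqref{repr} gives $K(x,x)=\wt K(x,x)$. So for good $x$ both $K(\cdot,x)$ and $\wt K(\cdot,x)$ are non-zero polynomials.

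\textit{\underline{The ratio of the kernels is rational.}}
Choose distinct good points $x_1,\ldots,x_{2N-1}$ and consider the equations
\begin{equation}\label{system}
F(x_i,y)K(y,x_i)=\wt F(x_i,y)\wt K(y,x_i),\qquad i=1,\ldots,2N-1,
\end{equation}
for two polynomials $F,\wt F$ of degree at most $N-1$ in $x$ with coefficients in the field $\C(y)$. These are $2N-1$ homogeneous linear equations in $2N$ unknowns. After clearing denominators we obtain a solution $(F,\wt F)\neq(0,0)$ in $\C[x,y]^2$.

For almost all $y$ the pair $(K,\wt K)$ satisfies~\eqref{system} as well, by~\eqref{cluster}, and none of the numbers $K(y,x_i)$ vanishes. For such $y$ the expression $K\wt F-\wt KF$ vanishes at $x=x_1,\ldots,x_{2N-1}$. Its degree in $x$ is at most $2N-2$, so
\begin{equation}\label{ratio}
K(\cdot,y)\wt F(\cdot,y)=\wt K(\cdot,y)F(\cdot,y)\qquad\text{for almost all }y .
\end{equation}
Neither $F$ nor $\wt F$ is zero, since otherwise one of the kernels would vanish for almost all $y$. Dividing by their greatest common divisor preserves~\eqref{ratio}. So we may assume that they are coprime, and they then have only finitely many common zeros in $\C^2$. From now on we discard the good points which are first coordinates of common zeros.

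Let $d$ be the larger of the degrees of $F$ and $\wt F$ in $x$. For all but finitely many $y$, the polynomials $F(\cdot,y)$ and $\wt F(\cdot,y)$ are non-zero and coprime, and one of them has degree $d$. Hence, for almost all $y$,
\begin{equation}\label{FG}
K=FG,\qquad\wt K=\wt FG,\qquad G(x,y)=\sum_{k=0}^{N-1-d}x^kg_k(y).
\end{equation}
For good $x$ the function $|F(x,\cdot)|+|\wt F(x,\cdot)|$ has a positive lower bound on $\C$, so $(1+|y|)^{N-1}G(x,y)$ is integrable in $y$. By interpolation in $x$, the same is true of each $(1+|y|)^{N-1}g_k(y)$.

\textit{\underline{Degrees in the second variable.}}
Let $x$ be good. By~\eqref{repr} with $f=1$, the function $G(x,\cdot)$ is non-zero on a set of positive measure, which is an infinite set. Inserting~\eqref{FG} into~\eqref{cluster} therefore gives
\[
F(x,y)K(y,x)=\wt F(x,y)\wt K(y,x)
\]
as an identity of polynomials in $y$. Taking $y=x$ we find
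\begin{equation}\label{diag}
F(x,x)=\wt F(x,x).
\end{equation}
Since $F(x,\cdot)$ and $\wt F(x,\cdot)$ are coprime, they divide $\wt K(\cdot,x)$ and $K(\cdot,x)$, respectively. So both are non-zero and have degree at most $N-1$.

\textit{\underline{The ratio equals one.}}
For a polynomial $f$ with $\deg f\leq N-1$ put $\ell_f(x)=\int G(x,y)f(y)\,d\mu(y)$. This is a polynomial of degree at most $N-1-d$. For good $x$ we can write
\[
f(y)=F(x,y)P(y)+\wt F(x,y)\wt P(y),\qquad\deg P,\ \deg\wt P\leq N-1 .
\]
Indeed, suppose by symmetry that $e=\deg F(x,\cdot)\geq\deg\wt F(x,\cdot)$. By coprimality we can solve the equation modulo $F(x,\cdot)$ with $\deg\wt P<e$, and then $\deg P\leq\max\{N-1-e,e-1\}$.

Now~\eqref{FG} and~\eqref{repr} for the two kernels give $\ell_f(x)=P(x)+\wt P(x)$. With~\eqref{diag} we conclude that
\[
F(x,x)\,\ell_f(x)=f(x).
\]
This holds for infinitely many $x$, hence identically. The choice $f=1$ shows that $F(x,x)$ is a non-zero constant. The choice $f(x)=x^{N-1}$ then shows that $N-1\leq N-1-d$, so $d=0$. Thus $F$ and $\wt F$ depend on $y$ only, and~\eqref{diag} gives $F=\wt F$. By~\eqref{FG}, $q_k=\wt q_k$ almost everywhere for all $k$.
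\hfill$\square$

\subsection{A Biorthogonal Counterexample}\label{sec:bi}

Outside the polynomial class, transposing a single factor is possible. The following example adapts the classical construction of homometric sets~\cite{RS}.

\begin{example}\label{ex:bi}
Let $N=4$ and $\mu=\sigma$. For small real $\varepsilon\neq0$ put $f_1(y)=1+i\varepsilon y^6$, $g_1(y)=1+i\varepsilon y^{12}$, $f_0=f_1^*$ and $g_0=g_1^*$, and let
\[
K_1(x,y)=f_0(y)+\frac xyf_1(y),\qquad K_2(x,y)=g_0(y)+\frac{x^2}{y^2}g_1(y).
\]
Define
\begin{align*}
K(x,y)&=K_1(x,y)K_2(x,y)=\sum_{j,k=0}^1x^{j+2k}\cdot y^{-j-2k}f_j(y)g_k(y),\\
\widehat K(x,y)&=K_1(x,y)K_2(y,x)=\sum_{j,k=0}^1x^{j-2k}g_k(x)\cdot y^{2k-j}f_j(y).
\end{align*}
Each $f_jg_k$ is a Laurent polynomial in $y^6$ with constant term $1$. Hence both sums are formed from bi-orthonormal systems.

The $4\times4$ determinants of both kernels are real, because $K_1^*=(y/x)K_1$ and $K_2^*=(y/x)^2K_2$. Each is a product of two alternating Laurent polynomials. It therefore equals $|\Delta_4(z)|^2$ times a Laurent polynomial which depends polynomially on $\varepsilon$ and is $1$ at $\varepsilon=0$. So for small $\varepsilon$ the kernel $K$ defines a polynomial ensemble and $\widehat K$ defines a biorthogonal ensemble. By construction they have the same $R_1$ and $R_2$.

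Let $\xi=e^{2\pi i/3}$ and $\eta=1+i\varepsilon$. At $(\xi^2,\xi,1)$ the three-point functions differ by
\[
R_3-\widehat R_3=-\left[(\eta^*+\eta\xi)^3-(\eta^*+\eta\xi^2)^3\right]^2=-108\,\varepsilon^2(1+\varepsilon^2)^2\neq0 .
\]
By continuity the two ensembles are different.
\end{example}

\section{The Weight of a Cyclic P\'olya Ensemble}\label{sec:Polya}

In subsection~\ref{sec:factor} we factorise a generating function of the level density. One factor carries $u_0,\ldots,u_{N-1}$ and the other carries the remaining coefficients, so the problem is to separate the two. This is done with covariances in subsection~\ref{sec:cov} and with positivity in subsection~\ref{sec:positivity}. In subsection~\ref{sec:examples} we construct ensembles for which the factors can be exchanged.

\subsection{Factorisation of the Level Density}\label{sec:factor}

Let $\Pi(s)=s(s-1)\cdots(s-N+1)$, and let $L_k(s)=\Pi(s)/[(s-k)\Pi'(k)]$ be the Lagrange polynomials for the nodes $0,\ldots,N-1$. Since $\int z^sD^b\omega\,d\sigma=s^bu_s$ for $b\leq N-1$, the basis of subsection~\ref{sec:kernel} is $q_k=L_k(D)\omega/u_k$. Consequently
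\begin{equation}\label{kappa}
\kappa_{k,l}:=\int y^lq_k\,d\sigma=L_k(l)\frac{u_l}{u_k},\qquad\tau_m=\sum_{k=0}^{N-1}\kappa_{k,k+m}.
\end{equation}
For $0\leq j\leq N-1$ and $n\geq1$ we put $\alpha_j=u_{N-1}/u_{N-1-j}$ and $\beta_n=u_{N-1+n}/u_{N-1}$, and we abbreviate
\begin{equation}\label{Lambda}
\Lambda_{j,n}:=\kappa_{N-1-j,N-1+n}=\frac{(-1)^jN}{j+n}\binom{N-1}{j}\binom{N-1+n}{N}\alpha_j\beta_n .
\end{equation}
For $j\geq N$ we set $\Lambda_{j,n}=0$. The two factors are
\[
A(z)=\sum_{j=0}^{N-1}(-1)^j\binom{N-1}{j}\alpha_jz^j,\qquad B(z)=N\sum_{n=1}^\infty\binom{N-1+n}{N}\beta_nz^{n-1}.
\]
The polynomial $A$ has degree $N-1$ and $A(0)=1$. The series $B$ converges for $|z|<1$, because the $u_s$ are bounded. Part (1) below is a version, on the diagonal, of the Christoffel--Darboux-like formula of~\cite[\S3.1]{KLZF}. We derive it directly.

\begin{proposition}[Factorisation]\label{prop:factor}\

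\begin{enumerate}
\item For $|z|<1$ we have $\sum_{m\geq1}m\tau_mz^{m-1}=A(z)B(z)$.
\item The zeros of $A$, with multiplicities, are invariant under $z\mapsto1/z^*$.
\item If $\wt R_1=R_1$ and $\wt A=A$, then $\wt\omega=C\omega$ for a real constant $C\neq0$.
\item If $\omega\in C^{N-1}(\T)$, then $(1-|z|)B(z)\to0$ as $|z|\to1$.
\end{enumerate}
\end{proposition}

{\bf Proof of Proposition~\ref{prop:factor}:}

Since $\kappa_{k,l}=\delta_{kl}$ for $0\leq l\leq N-1$, Eq.~\eqref{kappa} gives
\begin{equation}\label{tau}
\tau_m=\sum_{j=0}^{m-1}\Lambda_{j,m-j}\qquad(m\geq1).
\end{equation}
Together with~\eqref{Lambda} this is (1). By~\eqref{sym} we have $z^{N-1}A(1/z^*)^*=(-1)^{N-1}(u_0/u_{N-1})A(z)$, which gives (2).

In (3), part (1) yields $\wt B=B$. Hence $\wt u_s=Cu_s$ for all $s\geq0$, where $C=\wt u_{N-1}/u_{N-1}$. By~\eqref{sym}, $\wt u_0=C^*u_0$, so $C$ is real. Then~\eqref{sym} extends the relation to $s<0$.

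In (4) the function $\phi(y)=y^{N-1}q_{N-1}(y)$ is continuous, and
\[
B(z)=\sum_{n\geq1}n\Lambda_{0,n}z^{n-1}=\int\frac{y\,\phi(y)}{(1-zy)^2}\,d\sigma(y).
\]
The integral is at most $\|\phi\|_\infty/(1-|z|^2)$ in modulus, and it is bounded when $\phi$ is a Laurent polynomial. Uniform approximation of $\phi$ proves the claim.
\hfill$\square$

\subsection{Covariances of Traces}\label{sec:cov}

The determinantal form of $R_2$ gives
\[
c_m=\tau_{m+1}-\iint x^my\,K(x,y)K(y,x)\,d\sigma(x)d\sigma(y)=\sum_k\kappa_{k,k+m+1}-\sum_{k,l}\kappa_{k,l+m}\kappa_{l,k+1},
\]
where $k$ and $l$ run from $0$ to $N-1$. For $k\leq N-2$ we have $\kappa_{l,k+1}=\delta_{l,k+1}$, so these terms cancel. The terms with $k=N-1$ leave, for $m\geq1$,
\begin{equation}\label{cov}
c_m=\Lambda_{0,m+1}-\Lambda_{m,1}-\sum_{j=0}^{m-1}\Lambda_{0,m-j}\Lambda_{j,1}.
\end{equation}
Equations~\eqref{tau} and~\eqref{cov} form a triangular system, which we now solve.

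\medskip
{\bf Proof of Theorem~\ref{thm:weight}:}

The Haar measure has constant level density. Conversely, if $R_1$ is constant then $B=0$ by Proposition~\ref{prop:factor}(1). By~\eqref{sym}, $u_s=0$ for all $s\notin\{0,\ldots,N-1\}$. Thus $q_k=y^{-k}$, and $K$ is the kernel of the Haar measure. This proves (1).

For (2), Proposition~\ref{prop:factor}(1) shows that $\beta_n=0$ for $n<m_0$ and that $\tau_{m_0}$ determines $\beta_{m_0}\neq0$. Let $1\leq j\leq\lfloor N/2\rfloor$, and suppose that $\alpha_0,\ldots,\alpha_{j-1}$ and $\beta_1,\ldots,\beta_{m_0+j-1}$ have been determined. By~\eqref{tau}, the number $\tau_{m_0+j}$ determines
\[
\Lambda_{0,m_0+j}+\Lambda_{j,m_0}.
\]
By~\eqref{cov}, the number $c_{m_0+j-1}$ determines $\Lambda_{0,m_0+j}-\Lambda_{j,m_0}$ if $m_0=1$. If $m_0>1$, then $\beta_1=0$ and $c_{m_0+j-1}=\Lambda_{0,m_0+j}$. In both cases we obtain $\Lambda_{0,m_0+j}$ and $\Lambda_{j,m_0}$ separately. By~\eqref{Lambda} they determine $\beta_{m_0+j}$ and $\alpha_j$.

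We therefore know $\alpha_0,\ldots,\alpha_{\lfloor N/2\rfloor}$, and with them the ratios $u_{k+1}/u_k$ for $N-1-\lfloor N/2\rfloor\leq k\leq N-2$. The relation $u_{k+1}/u_k=(u_{N-2-k}/u_{N-1-k})^*$ supplies the ratios for the remaining $k\geq0$. Hence $\wt A=A$, and Proposition~\ref{prop:factor}(3) applies.
\hfill$\square$

\subsection{Positivity and the Level Density}\label{sec:positivity}

In this subsection we put $M=N+2$ and $v_s=u_{s-1}$, so that the $v_s$ are the coefficients of $\omega_M$. For $s\in\Z^M$ let $\chi_s(x)=\det[x_a^{s_j}]/\Delta_M(x)$. We first attach an ensemble of $M$ points to a weight of order $M$. This is the construction of~\cite[\S2.5]{KLZF}, with a weak limit in place of derivatives, so that no additional smoothness is required.

\begin{proposition}[An Ensemble with Two More Points]\label{prop:lift}\

Let $\omega$ be of order $N+2$, with non-constant level density. Then $u_N\neq0$, and there is a probability measure $\nu$ on $\T^M$ such that
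\begin{equation}\label{nu}
\int\chi_s\,d\nu=\frac{\Delta_M(s)\prod_{j=1}^Mv_{s_j}}{\prod_{j=0}^{M-1}j!\,v_j}\qquad(s\in\Z^M).
\end{equation}
\end{proposition}

{\bf Proof of Proposition~\ref{prop:lift}:}

For $y\in\T^M$ with distinct entries, the measure
\[
d\nu_y(x)=\frac1{M!}\frac{\Delta_M(x)}{\Delta_M(y)}\det[\omega_M(x_a/y_b)]\,d\sigma^{\otimes M}(x)
\]
is non-negative by~\eqref{PF}. Andr\'eief's identity gives $\int\chi_s\,d\nu_y=\chi_s(y)\prod_jv_{s_j}$. In particular its total mass is $v_0\cdots v_{M-1}=|u_N|^2u_0\cdots u_{N-1}$, independently of $y$.

Let $y\to(1,\ldots,1)$ and take a weak limit $\nu_*$ along a subsequence. Then
\[
\int\chi_s\,d\nu_*=\frac{\Delta_M(s)}{\prod_{j=0}^{M-1}j!}\prod_{j=1}^Mv_{s_j}.
\]
If $u_N=0$, then $\nu_*=0$. The choice $s=(-n,1,\ldots,N,N+1+n)$ then gives $|u_{N+n}|^2=0$ for all $n\geq0$. So $B=0$ and the level density is constant, contrary to our assumption. Hence $u_N\neq0$, and we normalise $\nu_*$.
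\hfill$\square$

\medskip
P\'olya and Schoenberg~\cite{PS} linked variation diminishing kernels on the circle with convex conformal maps. The next bound plays the role of the lower bound for the derivative of such a map.

\begin{proposition}[Lower Bound]\label{prop:lower}\

Under the assumptions of Proposition~\ref{prop:lift} we have $\inf_{|z|<1}|B(z)|>0$.
\end{proposition}

{\bf Proof of Proposition~\ref{prop:lower}:}

We have $B(0)\neq0$ and $B(z)/B(0)=\sum_{n\geq0}\gamma_nz^n$ with $\gamma_n=\binom{N+n}{N}u_{N+n}/u_N$. For $n,l\geq0$ let $s(n,l)=(-l,1,\ldots,N,N+1+n)$. Then $\chi_{s(n,l)}$ is the character of $\U(M)$ with highest weight $(n,0,\ldots,0,-l)$. For the complete symmetric polynomials, Pieri's rule gives
\[
h_n(x)h_l(x^{-1})=\sum_{k=0}^{\min\{n,l\}}\chi_{s(n-k,l-k)}(x).
\]
Equivalently,
\[
\frac{1-|z|^2}{\prod_{a=1}^M|1-zx_a|^2}=\sum_{n,l\geq0}\chi_{s(n,l)}(x)\,z^n(z^*)^l\qquad(|z|<1).
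\]
The series converges uniformly in $x$, since the dimensions grow polynomially. From~\eqref{nu} and $v_{-l}=u_{N+l}^*$ we compute
\[
\int\chi_{s(n,l)}\,d\nu=\frac{N+1+n+l}{N+1}\,\gamma_n\gamma_l^*.
\]
We replace $z$ by $tz$ in the series and integrate against $\nu$ and against $(N+1)t^Ndt$ on $[0,1]$. The result is
\[
\left|\frac{B(z)}{B(0)}\right|^2=(N+1)\int_0^1t^N(1-t^2|z|^2)\int\frac{d\nu(x)}{\prod_a|1-tzx_a|^2}\,dt\geq\frac{2}{(N+3)\,4^{M}}.
\]
\hfill$\square$

\medskip
To compare two weights of order $N+2$ without any smoothness assumption, we also need to know when $B$ can grow like a simple pole. Discontinuous cyclic P\'olya frequency functions of order three were studied in~\cite{KRS}. The following dichotomy is in the same spirit.

\begin{proposition}[Boundary Growth]\label{prop:growth}\

Under the assumptions of Proposition~\ref{prop:lift}, let $\zeta\in\T$. Then either $B(r\zeta)=O(\log\frac1{1-r})$ as $r\uparrow1$, or there is a polynomial $p$ with $p(s)u_s=\zeta^{-s}$ for all $s\in\Z$.
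\end{proposition}

{\bf Proof of Proposition~\ref{prop:growth}:}

Let $z=r\zeta$ with $1/2\leq r<1$, and let $k_1,\ldots,k_{N+1}\in\Z$. Put $t_a=1-zx_a$ and
\[
J(x)=\frac{1}{\Delta_M(x)}\det\left[t_ax_a^{k_1},\ldots,t_ax_a^{k_{N+1}},t_a^{-1}\right]_{a=1,\ldots,M}.
\]
We claim that $J=O(1/(1-r))$ uniformly on $\T^M$. The function
\[
S(x)=J(x)\prod_at_a=\frac{\det[t_a^2x_a^{k_1},\ldots,t_a^2x_a^{k_{N+1}},1]}{\Delta_M(x)}
\]
is a symmetric Laurent polynomial. It vanishes when $t_1=t_2=0$, because the derivative of the first row of the determinant vanishes at $t_1=0$. After multiplication by a power of $\prod_ax_a$, it is a polynomial in $t_1,\ldots,t_M$ whose coefficients are bounded uniformly in $r$. By the vanishing just noted, each of its monomials omits at most one of the variables. Since $1-r\leq|t_a|\leq2$, the claim follows.

The numerator in~\eqref{nu} equals $\det[s_j^bv_{s_j}]$, where $b=0,\ldots,N+1$. We expand $t_a^{-1}$ as a geometric series and use multilinearity. This shows that $\int J\,d\nu$ is a fixed non-zero multiple of the determinant with the rows
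\[
\left(k_j^bv_{k_j}-z(k_j+1)^bv_{k_j+1}\right)_{b=0,\ldots,N+1}\qquad(j=1,\ldots,N+1)
\]
and the last row $(\psi_b(r))_{b=0,\ldots,N+1}$, where $\psi_b(r)=\sum_{s\geq0}s^bv_s(r\zeta)^s$. Expanding along the last row we obtain
\begin{equation}\label{ode}
\sum_{b=0}^{N+1}e_b(r\zeta)\psi_b(r)=O\left(\frac1{1-r}\right),
\end{equation}
where the cofactors $e_b$ are polynomials.

Suppose that $e_{N+1}(\zeta)\neq0$ for some choice of the $k_j$. Since $r\psi_b'=\psi_{b+1}$, Eq.~\eqref{ode} shows that $\Psi=(\psi_0,\ldots,\psi_N)$ satisfies $|\Psi'|\leq C|\Psi|+C/(1-r)$ near $r=1$. By Gronwall's inequality, $\Psi=O(\log\frac1{1-r})$. Moreover
\[
(N-1)!\,u_{N-1}z^{N+1}B(z)=\sum_{s\geq0}\Pi(s-1)v_sz^s-\Pi(-1)v_0 .
\]
The last sum is a linear combination of $\psi_0,\ldots,\psi_N$, so the first alternative holds.

Otherwise $e_{N+1}(\zeta)=0$ for all choices of the $k_j$. Then the $N+1$ sequences
\[
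k\mapsto k^bv_k-\zeta(k+1)^bv_{k+1},\qquad b=0,\ldots,N,
\]
are linearly dependent. So there is a polynomial $p\neq0$ of degree at most $N$ for which $\zeta^kp(k)v_k$ is independent of $k$. This constant is not zero, because $v_0,\ldots,v_{N+1}$ are all non-zero. Shifting and rescaling $p$ gives the second alternative.
\hfill$\square$

\medskip
{\bf Proof of Theorem~\ref{thm:one}, part (1):}

By Proposition~\ref{prop:factor}(3) it suffices to show that $\wt A=A$. Suppose not. Then the rational function $A/\wt A$ is not constant, since it equals $1$ at the origin. By Propositions~\ref{prop:factor}(1) and~\ref{prop:lower},
\[
A/\wt A=\wt B/B
\]
is analytic in the open unit disc. By Proposition~\ref{prop:factor}(2) it has no poles outside the closed disc either, and it is finite at infinity. It must therefore have a pole $\wt\zeta\in\T$. As $|B|$ is bounded below, there is $c>0$ with
\begin{equation}\label{pole}
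|\wt B(r\wt\zeta)|\geq\frac c{1-r}\qquad\text{for $r$ close to }1 .
\end{equation}
If $\wt\omega\in C^{N-1}(\T)$, this contradicts Proposition~\ref{prop:factor}(4).

Now let $\wt\omega$ be of order $N+2$. The same argument with the roles exchanged gives a zero $\zeta\in\T$ of $A/\wt A$ at which $B$ satisfies the analogue of~\eqref{pole}. Clearly $\zeta\neq\wt\zeta$. By Proposition~\ref{prop:growth} we have $u_s=\zeta^{-s}/p(s)$ for a polynomial $p$ without integer zeros. Hence~\eqref{kappa} gives
\[
\tau_m=\zeta^{-m}\sum_{k=0}^{N-1}L_k(k+m)\frac{p(k)}{p(k+m)}\qquad(m\in\Z).
\]
The sum is a rational function of $m$, and it is not identically zero because $\tau_0=N$. Therefore $\tau_{m+1}/\tau_m\to\zeta^{-1}$ as $m\to\infty$. In the same way $\wt\tau_{m+1}/\wt\tau_m\to\wt\zeta^{-1}$. Since $\wt\tau_m=\tau_m$, this contradicts $\zeta\neq\wt\zeta$.
\hfill$\square$

\subsection{Different Ensembles with the Same Level Density}\label{sec:examples}

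Let $\omega$ be a Laurent polynomial satisfying~\eqref{sym}, and let $n=N-2r$. We now use the notation $\chi_s$ for $n$ variables. By the Cauchy--Binet formula, the left hand side of~\eqref{PF} equals $|\Delta_n(x)\Delta_n(y)|^2\,\Sigma_n(x,y)$, where
\[
\Sigma_n(x,y)=\sum_{s_1<\cdots<s_n}\Big(\prod_{j=1}^nu_{s_j+r}\Big)\chi_s(x)^*\chi_s(y).
\]
This function is real by~\eqref{sym}. The same expansion shows that the expression~\eqref{jpdf} equals
\[
\frac{|\Delta_N(z)|^2\,\Sigma_N(z,(1,\ldots,1))}{N!\,u_0\cdots u_{N-1}}.
\]

{\bf Proof of Theorem~\ref{thm:one}, part (2):}

We start from $u_s=\delta^{(2s-N+1)^2}$ for $0\leq s\leq N-1$, with all other coefficients zero. For $1\leq n\leq N$ with $n\equiv N$ modulo $2$, the term $s=(0,\ldots,n-1)$ of $\Sigma_n$ is the positive constant $u_r\cdots u_{N-1-r}$. Every other term is of higher order in $\delta$. We fix $\delta>0$ so small that all these $\Sigma_n$ are strictly positive on $\T^n\times\T^n$. By compactness this persists under small changes of $u_{-N},\ldots,u_{2N-1}$ which respect~\eqref{sym}. Every such change thus gives a weight of order $N$ that defines a cyclic P\'olya ensemble.

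Fix a small $\eta>0$ and define $\wt u_0,\ldots,\wt u_{N-1}$ as follows. For odd $N$, multiply $u_{(N-1)/2}$ by $1+\eta$ and keep the other coefficients. For even $N$, multiply $u_s$ by $e^{i\eta}$ if $s\geq N/2$ and by $e^{-i\eta}$ if $s<N/2$. In both cases $\wt A\neq A$, while $\wt\alpha_j=\alpha_j$ for $j<\lfloor N/2\rfloor$.

For small $\varepsilon>0$ we now define the coefficients with $s\geq N$ by
\[
B=\varepsilon\wt A,\qquad\wt B=\varepsilon A,
\]
and those with $s<0$ by~\eqref{sym}. We obtain two ensembles whose weights are Laurent polynomials of order $N$. The weights are not proportional, because $A\neq\wt A$. Since $AB=\wt A\wt B=\varepsilon A\wt A$, the level densities agree, and $\tau_1=\varepsilon\neq0$. Finally, $\wt\beta_n=\beta_n$ for $n\leq\lfloor N/2\rfloor$. By~\eqref{cov}, the number $c_m$ involves only the $\alpha_j$ with $j\leq m$ and the $\beta_n$ with $n\leq m+1$. Hence $\wt c_m=c_m$ for $1\leq m<\lfloor N/2\rfloor$.
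\hfill$\square$

\medskip
Our last example shows that the pole in~\eqref{pole} can occur when nothing is assumed about the second weight.

\begin{example}\label{ex:kink}
Let $N=2$ and let $\varepsilon>0$ be small. For $0\leq\theta\leq2\pi$ put $\omega(e^{i\theta})=e^{-i\theta/2}f(\theta)$ and $\wt\omega(e^{i\theta})=e^{-i\theta/2}\wt f(\theta)$, where
\begin{align*}
f(\theta)&=2\sin\tfrac\theta2+\varepsilon\sin\tfrac{3\theta}2,\\
\wt f(\theta)&=2\cos\tfrac\theta2+\varepsilon\left[4(\theta-\pi)\sin\tfrac\theta2+4\cos\tfrac\theta2-\cos\tfrac{3\theta}2\right].
\end{align*}
The first weight is a Laurent polynomial with $\Sigma_2=1+O(\varepsilon)$ and $\Sigma_4=\varepsilon^2/4$, so it is of order $4$. It has $A=1+z$ and $B=\varepsilon$. Therefore $R_1=2+2\varepsilon\cos\theta+\varepsilon\cos2\theta$.

The second weight is Lipschitz continuous on $\T$, with $\wt u_0=\wt u_1=1$. In terms of $\Gamma=\wt f-2i\wt f'$, the expression~\eqref{jpdf} becomes
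\[
\tfrac12\sin\left(\tfrac{\theta_2-\theta_1}2\right)\mathrm{Im}\left[\Gamma(\theta_1)^*\Gamma(\theta_2)\right].
\]
On $[0,2\pi]$ the curve $\Gamma$ is $C^1$-close to $2e^{i\theta/2}$, and $\mathrm{Im}\,\Gamma=4\pi\varepsilon>0$ at both ends. Its argument thus increases through an angle less than $\pi$, so the expression is non-negative and $\wt\omega$ defines a cyclic P\'olya ensemble. Its level density is
\[
\wt R_1=\wt f\cos\tfrac\theta2-2\wt f'\sin\tfrac\theta2=2+2\varepsilon\cos\theta+\varepsilon\cos2\theta=R_1,
\]
although the two weights are not proportional.
\end{example}

\end{document}
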